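# Validity of the noncommutative generalized Gibbs ensemble for arbitrary initial states of free fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noncommutative generalized Gibbs ensemble (NCGGE) of free fermions is exact for $N$-body observables if it contains all conserved quantities up to $N$-body ones, but constructing it is then a many-body problem. We show that the quadratic conserved quantities, pair operators included, suffice for all observables on a fixed number of sites. For any finite-range translation-invariant hopping on a $d$-dimensional torus of any side $L$, we prove that long-time averages obey Wick's theorem as an operator identity, up to $O(1/L)$ in norm. Nothing is assumed about the initial state or about degeneracies. This gives a necessary and sufficient condition for the validity of the quadratic NCGGE: its error is bounded above and below by the largest initial variance of the quadratic conserved quantities, up to constant factors and $O(1/L)$. When the condition fails, an explicit mixture of NCGGEs describes the long-time behavior. The temporal variance is $O(1/L)$ for every initial state. We also show that the rate $1/L$ is optimal and that the pair operators are needed even at fixed particle number.

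## I. Introduction

An isolated integrable system remembers its initial state through many conserved quantities. The generalized Gibbs ensemble (GGE) accounts for this memory by maximizing the entropy with their expectation values fixed [1,2]. When the one-particle spectrum is degenerate, these quantities need not commute [3], and one arrives at the noncommutative GGE (NCGGE).

Fukai, Nozawa, Kawahara, and Ikeda [4] studied the NCGGE of the tight-binding ring at finite size $L$. They showed that the ensemble containing all conserved quantities up to $N$-body ones is exact for observables up to $N$-body ones. For $N\ge2$, however, finding its generalized temperatures is a many-body problem. They also observed numerically, for Slater-determinant initial states, that the one-body NCGGE gives the density-density correlation with an error of order $1/L$, whereas the commutative GGE can fail at particular sites. This leaves open for which states, observables, and models the quadratic conserved quantities suffice, and what replaces the ensemble when they do not.

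Most derivations of the GGE for free particles assume that the correlations of the initial state cluster [5–10]. Kollar and Eckstein gave a criterion based on factorization of the conserved quantities [11]. Ishii and Mori replaced clustering by small fluctuations of the commuting local conserved quantities [12], which is the closest precedent for our criterion. The example of Ref. [4] shows that commuting local quantities alone cannot control individual local observables when levels are degenerate. Equilibration from arbitrary initial states is known for chaotic quadratic Hamiltonians with nondegenerate one-particle gaps [13].

For nearest-neighbor hopping, recent theorems cover arbitrary initial states or eigenstates, but they concern the coarse-grained density and other one-body observables [14–17]. The sharpest eigenstate bound is that of Benoist *et al.* [17], valid for every $L$ and $d$. Shiraishi [18] treats all observables on subsystems that grow with $L$, for site-occupation initial states on a twisted ring of prime length.

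The obstacle to a general result is degeneracy. Without it, the time-averaged state is simply a mixture of Slater determinants. With it, coherences within the many-body levels survive, and accidental resonances produce conserved quantities that are not products of quadratic ones. In two or more dimensions, these resonances can be as numerous as the trivial ones.

In this paper, we prove that Fermi statistics suppresses all accidental resonances to $O(1/L)$ in operator norm. The resulting Wick theorem holds in any dimension, for any finite-range hopping, and for every $L$. Because it is an operator inequality, it applies to every initial state. To our knowledge, no such statement was available, even for the nearest-neighbor ring.

The paper proceeds as follows. Section II defines the model and the ensemble, and Sec. III proves the Wick theorem. In Sec. IV, we derive the criterion for the validity of the NCGGE and bound the temporal fluctuations. Section V constructs a mixture of NCGGEs for an arbitrary initial state. Section VI applies the results to nearest-neighbor hopping, and Sec. VII concludes. Three technical estimates are proved in the Appendices.

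## II. Formulation of problem and quadratic NCGGE

We consider spinless fermions on $\mathbb Z_L^d$, $L\ge2$, with the Hamiltonian

$$
H=\sum_x\sum_{r\in R}h_r\,c^\dagger_{x+r}c_x=\sum_k\epsilon(k)\,c_k^\dagger c_k,\qquad \epsilon(k)=\sum_{r\in R}h_re^{-ik\cdot r}. \tag{1}
$$

Here $R=-R$ is a finite nonempty subset of $\mathbb Z^d\setminus\{0\}$, $h_{-r}=h_r^*\ne0$, and $c_x=L^{-d/2}\sum_ke^{ik\cdot x}c_k$. We omit an on-site energy, which does not affect number-conserving observables.

Let $\gamma_a$ run over the Majorana operators $c_x+c_x^\dagger$ and $i(c_x^\dagger-c_x)$. An *$m$-site observable* is an even operator of norm at most 1 supported on at most $m$ sites, which need not be adjacent. It is a combination of at most $4^m$ even Majorana monomials with coefficients of modulus at most 1.

The initial state is any density matrix commuting with the fermion parity. An overline denotes the infinite-time average, and $\langle A\rangle_{\rm LT}=\langle\overline A\rangle_{\rm ini}$. The symbols $C$ and $O(\cdot)$ involve constants that depend only on $R$ and on the number of sites or operators in the observable. They are independent of $L$, the $h_r$, the positions of the sites, and the state.

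The quadratic conserved quantities are spanned by the identity and

$$
\hat G_{ab}=\overline{i\gamma_a\gamma_b},\qquad a\ne b. \tag{2}
$$

Equivalently, they are the $c_k^\dagger c_{k'}$ with $\epsilon(k)=\epsilon(k')$, together with the pair operators $c_kc_{k'}$ with $\epsilon(k)+\epsilon(k')=0$ and their adjoints.

We define the *quadratic NCGGE* $\rho_{\rm NC}$ as the Gaussian state with $\langle i\gamma_a\gamma_b\rangle_{\rm NC}=\langle\hat G_{ab}\rangle_{\rm ini}$. It exists because these numbers form the covariance matrix of the time-averaged state. It is stationary, so it has the form

$$
\rho_{\rm NC}=Z^{-1}\exp\Big(-\sum_{a<b}\lambda_{ab}\hat G_{ab}\Big), \tag{3}
$$

or is a limit of such states. For distinct $a_1,\dots,a_{2q}$, Wick's theorem [19] gives

$$
\langle i^q\gamma_{a_1}\cdots\gamma_{a_{2q}}\rangle_{\rm NC}={\rm Pf}\big(\langle\hat G_{a_ia_j}\rangle_{\rm ini}\big). \tag{4}
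$$

The Pfaffian is the signed sum over all pairings $\pi$ of $\{1,\dots,2q\}$ of the products of the paired entries.

We will decompose the $\hat G_{ab}$ into *shells*. The shell $E\ge0$ consists of the $g_E$ modes with $|\epsilon(k)|=E$. Its weight is $w_E=g_E/L^d$, so that $\sum_Ew_E=1$. Appendix C shows that

$$
w\equiv\sum_Ew_E^2\le\max_Ew_E\le C/L. \tag{5}
$$

We write $\gamma_a=\sum_E\gamma_a^E$, where $\gamma^E_a$ contains only the modes of shell $E$ and satisfies $(\gamma_a^E)^2=w_E$.

Let $\wedge$ denote the antisymmetrized product of linear fermion operators. It equals the ordinary product when the factors anticommute, and its norm is at most the product of their norms. Since $\gamma_a^E(t)$ has only the frequencies $\pm E$,

$$
\hat G_{ab}=\sum_E\hat G^E_{ab},\qquad \hat G_{ab}^E=\overline{i\gamma_a^E\wedge\gamma_b^E},\qquad\|\hat G_{ab}^E\|\le w_E. \tag{6}
$$

Terms belonging to different shells commute.

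## III. Wick's theorem for long-time averages

Our main result is the following. *For $n=2q$ and any distinct $a_1,\dots,a_n$,*

$$
\Big\|\,\overline{i^q\gamma_{a_1}\cdots\gamma_{a_n}}-{\rm Pf}\big(\hat G_{a_ia_j}\big)\Big\|\le\frac CL. \tag{7}
$$

*The factors in each term of the Pfaffian may be taken in any order.*

To show this, we organize the resonances into boundedly many families, bound the accidental families, and identify the rest with the Pfaffian.

### A. Decomposition of resonances

After expanding each $\gamma$ in $c$ and $c^\dagger$, we have to average $\psi_1(x_1)\wedge\cdots\wedge\psi_n(x_n)$, where each $\psi_j$ is $c$ or $c^\dagger$. We call $j$ a *leg*. We write $\psi_j(x)=L^{-d/2}\sum_pe^{ip\cdot x}\tilde\psi_j(p)$, where $\tilde\psi_j(p)$ is $c_p$ or $c^\dagger_{-p}$. Its frequency is $-\epsilon(p)$ or $\epsilon(-p)$, respectively, and in either case has the form

$$
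\omega_j(p)=\sum_{r\in R}\tau_{jr}e^{ip\cdot r},\qquad\tau_{jr}\neq0 .
$$

For a set $S$ of momentum tuples $\mathbf p=(p_1,\dots,p_n)$, we define

$$
\Psi[S]=L^{-nd/2}\sum_{\mathbf p\in S}e^{i\mathbf p\cdot\mathbf x}\,\tilde\psi_1(p_1)\wedge\cdots\wedge\tilde\psi_n(p_n). \tag{8}
$$

The long-time average is $\Psi[\Omega]$, where $\Omega$ is the set of solutions of

$$
\sum_{j=1}^n\sum_{r\in R}\tau_{jr}e^{ip_j\cdot r}=0. \tag{9}
$$

For a pairing $\pi$, let $\Omega_\pi\subset\Omega$ be the set on which $\omega_i(p_i)+\omega_j(p_j)=0$ for every pair $\{i,j\}\in\pi$.

Every $e^{ip_j\cdot r}$ is a root of unity, so we can use Evertse's theorem [20]. It states that, for nonzero complex numbers $A_1,\dots,A_l$, the equation $A_1z_1+\cdots+A_lz_l=1$ has at most $(l+1)^{3(l+1)^2}$ solutions in roots of unity for which no nonempty subsum on the left vanishes.

Given a solution of Eq. (9), we split its $n|R|$ terms into minimal vanishing subsums, which we call *blocks*. Each block has at least two terms. Dividing a block by one of its terms and applying Evertse's theorem, we see that the ratios of the roots of unity within it have at most $C$ possible values. This splitting is classical [21] and was applied to nearest-neighbor hopping in Ref. [17].

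A *cell* is a partition of the terms into blocks, together with one such choice of ratios for each block. There are at most $C$ cells. Each cell defines the set of all $\mathbf p$ with the prescribed ratios, and $\Omega$ is the union of these sets. Likewise, $\Omega_\pi$ is the union over the cells in which every block lies within one pair of $\pi$.

For a nonempty family $F$ of cells, let $S_F$ be the intersection of their sets. We attach to $F$ a graph on the legs, joining $i\ne j$ if some block of some cell in $F$ contains terms from both legs. Let $N_F$ be the number of pairings that contain all edges of this graph. Inclusion–exclusion gives

$$
\Psi[\Omega]=\sum_F(-1)^{|F|+1}\Psi[S_F], \tag{10}
$$

$$
\Psi[\Omega]-\sum_\pi\Psi[\Omega_\pi]=\sum_F(-1)^{|F|+1}(1-N_F)\,\Psi[S_F]. \tag{11}
$$

If the graph is itself a pairing, then $N_F=1$ and the term drops out of Eq. (11). Otherwise, since $n$ is even, either two legs are isolated or some leg has two distinct neighbors. We next show that $\|\Psi[S_F]\|\le C/L$ in both cases.

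### B. Suppression of accidental resonances

Counting the points of $S_F$ is not enough. On the square lattice, two particles can exchange one momentum component without changing their total energy. This gives of order $L^4$ resonances, each with coefficient $L^{-4}$ in Eq. (8). We therefore return to real space and use anticommutation.

Suppose that $S_F$ is nonempty, and fix $\mathbf p^0\in S_F$. To each pair of terms $(j,r)$ and $(j',r')$ that share a block, we associate the vector $r\,\mathbf e_j-r'\mathbf e_{j'}\in(\mathbb Z_L^d)^n$, where $\mathbf e_j$ places a vector in the $j$th slot. Let $\Gamma$ be the group generated by these vectors, and let $\mathbb E$ denote a uniform average. The indicator of $S_F$ is $\mathbb E_{\mathbf y\in\Gamma}\,e^{i(\mathbf p-\mathbf p^0)\cdot\mathbf y}$. Hence

$$
\Psi[S_F]=\mathbb E_{\mathbf y\in\Gamma}\ \phi_1(y_1)\wedge\cdots\wedge\phi_n(y_n),\qquad\phi_j(y)=e^{-ip_j^0\cdot y}\psi_j(x_j+y). \tag{12}
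$$

We use the comparison inequality of Appendix A. Call $\frac12\{\xi_\mu,\xi_\nu\}$ the Gram matrix of Hermitian linear operators $\xi_\mu$. If it has norm at most $K$, the norm of a homogeneous antisymmetrized polynomial of degree $n$ in the $\xi_\mu$ is at most $K^{n/2}$ times that of the same polynomial in independent Majorana operators.

We write $\phi_j=(\xi_j+i\xi_j')/2$ with Hermitian $\xi_j$ and $\xi'_j$, and expand Eq. (12) into $2^n$ terms. Each term involves $n$ families, each consisting of independent Majorana operators labeled by $y$. Their union has a Gram matrix of norm at most $n$. Therefore

$$
\|\Psi[S_F]\|\le n^{n/2}\,\big\|\mathbb E_{\mathbf y\in\Gamma}\ \gamma^{(1)}_{y_1}\cdots\gamma^{(n)}_{y_n}\big\|, \tag{13}
$$

where all the $\gamma_y^{(j)}$ are now independent.

For any $\mathbf u,\mathbf v\in\Gamma$, we may replace $\mathbf y$ by $\mathbf y+\alpha\mathbf u+\beta\mathbf v$ and average over $\alpha,\beta\in\mathbb Z_L$. It suffices to bound this inner average at fixed $\mathbf y$. The legs that do not move contribute a unitary factor. We also note that, for a nonzero integer vector $u$, the map $\alpha\mapsto\alpha u$ from $\mathbb Z_L$ to $\mathbb Z_L^d$ has a kernel of size at most $\|u\|_\infty$.

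*Two isolated legs.* Let legs 1 and 2 be isolated. Every block has at least two terms, so each of these legs has two of its own terms in a common block. Thus $\Gamma$ contains $u\,\mathbf e_1$ and $v\,\mathbf e_2$ with nonzero $u,v\in R-R$. The inner average is the product of $\mathbb E_\alpha\gamma^{(1)}_{y_1+\alpha u}$ and $\mathbb E_\beta\gamma^{(2)}_{y_2+\beta v}$. The mean of $l$ independent Majorana operators has norm $l^{-1/2}$, so each factor has norm at most $CL^{-1/2}$. The product is $O(1/L)$.

*A leg with two neighbors.* Let leg 1 be joined to legs 2 and 3. Then $\Gamma$ contains $\mathbf u=(u,u',0,\dots)$ and $\mathbf v=(v,0,v',0,\dots)$ with $u,u',v,v'\in R$. The inner average is

$$
\frac1{L^2}\sum_{\alpha,\beta}\gamma^{(1)}_{y_1+\alpha u+\beta v}\ \gamma^{(2)}_{y_2+\alpha u'}\ \gamma^{(3)}_{y_3+\beta v'}. \tag{14}
$$

Appendix B proves that independent Majorana operators $\theta,\chi,\zeta$ obey

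$$
\Big\|\sum_{\alpha,\beta\in\mathbb Z_L}\theta_{\alpha\beta}\,\chi_\alpha\zeta_\beta\Big\|\le3L,\qquad\Big\|\sum_{\alpha,\beta\in\mathbb Z_L}\theta_{\alpha+\beta}\,\chi_\alpha\zeta_\beta\Big\|\le6L. \tag{15}
$$

Suppose first that $u$ and $v$ are linearly independent. Let $D\neq0$ be a $2\times2$ minor of the matrix $(u,v)$. The map $(\alpha,\beta)\mapsto\alpha u+\beta v$ has a kernel of size at most $D^2$. The three families in Eq. (14), labeled by $(\alpha,\beta)$, $\alpha$, and $\beta$, then have a Gram matrix of norm at most $C$. Appendix A and the first bound in Eq. (15) give $O(1/L)$.

If $u$ and $v$ are parallel, we choose bounded nonzero integers with $l_1u=l_2v$ and use $l_1\mathbf u$ and $l_2\mathbf v$ in place of $\mathbf u$ and $\mathbf v$. The first factor then depends only on $\alpha+\beta$. The families labeled by $\alpha+\beta$, $\alpha$, and $\beta$ again have a Gram matrix of norm at most $C$. The second bound in Eq. (15) gives $O(1/L)$.

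The number of families $F$ is bounded, so we have proved

$$
\Big\|\Psi[\Omega]-\sum_\pi\Psi[\Omega_\pi]\Big\|\le C/L. \tag{16}
$$

### C. Pairing terms

The operator $\Psi[\Omega_\pi]$ results from giving each pair of $\pi$ its own time and averaging over these $q$ times independently. We now recombine $c$ and $c^\dagger$ into Majorana operators and insert the shell decomposition. Denoting the quantity (2) for the $l$th pair of $\pi$ by $\hat G_l$, we obtain

$$
\overline{i^q\gamma_{a_1}\cdots\gamma_{a_n}}=\sum_\pi{\rm sgn}(\pi)\sum_{E_1,\dots,E_q}\hat G_1^{E_1}\wedge\cdots\wedge\hat G_q^{E_q}+O(1/L). \tag{17}
$$

Each summand is an average of antisymmetrized products of shell components, so its norm is at most $w_{E_1}\cdots w_{E_q}$. The ordinary product, in any order, obeys the same bound. The two products coincide when the shells are distinct. Replacing one by the other therefore costs at most $q(q-1)w$ for each pairing. Together with Eq. (5), this proves Eq. (7).

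## IV. Validity of quadratic NCGGE at finite system size

### A. Necessary and sufficient condition

We introduce the largest error over $m$-site observables and the largest initial variance,

$$
\Delta_m=\max_A|\langle A\rangle_{\rm LT}-\langle A\rangle_{\rm NC}|,\qquad\sigma^2=\max_{a\ne b}{\rm Var}_{\rm ini}(\hat G_{ab}).
$$

*For every initial state and every $m$,*

$$
\Delta_m\le C\Big(\sigma^2+\frac1L\Big),\qquad\sigma^2\le C\Big(\Delta_4+\frac1L\Big). \tag{18}
$$

Thus the NCGGE becomes accurate for all $m$ as $L\to\infty$ if and only if $\sigma^2\to0$. Moreover, accuracy for four-site observables implies accuracy for every fixed $m$.

To prove the first inequality, we take any state, write $\hat G_l=\langle\hat G_l\rangle+\delta\hat G_l$, and expand the product. Terms with a single $\delta\hat G$ have zero expectation value. In the other terms, we apply the Cauchy–Schwarz inequality to the first and last $\delta\hat G$ and use $\|\delta\hat G\|\le2$ for the rest. This gives

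$$
\Big|\langle\hat G_1\cdots\hat G_q\rangle-\prod_l\langle\hat G_l\rangle\Big|\le C\sum_l{\rm Var}(\hat G_l). \tag{19}
$$

The first inequality follows from Eqs. (4), (7), and (19).

For the second, we need a bound on the variance. We write $\gamma_a(t)=\sum_\mu U_{a\mu}(t)\gamma_\mu$, so that

$$
\hat G_{ab}=i\sum_{\mu\nu}M_{\mu\nu}\gamma_\mu\gamma_\nu,\qquad M_{\mu\nu}=\overline{U_{a\mu}U_{b\nu}},\qquad\|M\|_{\rm HS}^2\le w. \tag{20}
$$

The last bound holds because $M$ is an orthogonal sum of shell contributions, each of Hilbert–Schmidt norm at most $w_E$.

In any state, the matrix $W_{\mu\nu}=\langle\gamma_\mu\gamma_\nu\rangle$ and its transpose are positive semidefinite and add up to 2. Hence $\|W\|\le2$. We define the fourth cumulant $\kappa$ by

$$
\langle\gamma_1\gamma_2\gamma_3\gamma_4\rangle=W_{12}W_{34}-W_{13}W_{24}+W_{14}W_{23}+\kappa_{12,34}.
$$

Inserting this into the variance, we find

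$$
{\rm Var}(\hat G_{ab})\le(8+\|\kappa\|)\,w, \tag{21}
$$

where $\|\kappa\|$ is the operator norm of $\kappa$ as a matrix on pairs of indices. In particular, ${\rm Var}_{\rm NC}(\hat G_{ab})\le8w$.

Equations (10) and (12) with $n=2$ express $\hat G_{ab}$ as a combination of two-site observables whose coefficients have absolute sum at most $C$. Hence $\hat G_{ab}^2$ is such a combination of four-site observables. It is also conserved, so

$$
|\langle\hat G_{ab}^2\rangle_{\rm ini}-\langle\hat G_{ab}^2\rangle_{\rm NC}|\le C\Delta_4 .
$$

The two means of $\hat G_{ab}$ agree by construction. Therefore $\sigma^2\le C\Delta_4+8w$, which completes the proof of Eq. (18).

Combining Eqs. (18) and (21) yields a convenient sufficient condition:

$$
\Delta_m\le C\,\frac{1+\|\kappa\|}L,\qquad\|\kappa\|\le\max_{\mu\nu}\sum_{\mu'\nu'}|\kappa_{\mu\nu,\mu'\nu'}|. \tag{22}
$$

The error is thus $O(1/L)$ for every Gaussian initial state, however inhomogeneous or long-range correlated. The same holds for every state with a uniformly summable fourth cumulant. Higher cumulants need not cluster at all.

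### B. Temporal fluctuations

The long-time average also represents the value at most times. *For every initial state and every $m$-site observable,*

$$
\overline{\big|\langle A(t)\rangle_{\rm ini}-\langle A\rangle_{\rm LT}\big|^2}\le C/L. \tag{23}
$$

By the triangle inequality, it suffices to treat the Hermitian monomial $B=i^q\gamma_{a_1}\cdots\gamma_{a_{2q}}$. We take two copies of the system, each in the initial state. They can be viewed as two layers of the $(d+1)$-dimensional model with hopping set $R\times\{0\}$, to which Eq. (7) applies. Marking the second copy by a prime, we have $\overline{\langle B(t)\rangle^2}=\langle\overline{BB'}\rangle$.

In the Pfaffian for $BB'$, the pairings that stay within the layers sum to $\langle{\rm Pf}(\hat G)\rangle_{\rm ini}^2=\langle B\rangle_{\rm LT}^2+O(1/L)$. Every other pairing contains at least two interlayer factors of the form $\hat X=i\sum M_{\mu\nu}\gamma_\mu\gamma_\nu'$, with $M$ as in Eq. (20). In the product state,

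$$
\langle\hat X^2\rangle=\sum M_{\mu\nu}M_{\mu'\nu'}W_{\mu\mu'}W_{\nu\nu'}\le4w .
$$

We place two such factors at the ends of the product and use the Cauchy–Schwarz inequality. Each of these pairings then contributes at most $4w$, and Eq. (23) follows.

## V. Mixture of NCGGEs for arbitrary initial states

By Eq. (18), a single NCGGE fails when $\sigma^2$ does not vanish. Even then, no new conserved quantities are needed. We assume here that $R$ spans $\mathbb R^d$, as it always does for $d=1$.

*For every initial state, there is a finite mixture $\rho_{\rm mix}=\sum_oP(o)\rho_{{\rm NC},o}$ of quadratic NCGGEs such that every $m$-site observable satisfies*

$$
|\langle A\rangle_{\rm LT}-{\rm Tr}(\rho_{\rm mix}A)|\le C\big(L^{-1}+L^{-d/2}\big). \tag{24}
$$

*The mixture depends neither on $A$ nor on $m$.* This applies in particular to any superposition of states within a degenerate energy level.

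We define the mixture by a fictitious measurement of a few shells. The idea of removing correlations by conditioning on a few measurements is taken from Ref. [22], and the estimator below is of the classical-shadow type [23].

Appendix C provides a constant $g$ such that the shells with $g_E>g$ have total weight $O(1/L)$. We call the other shells *small*. A small shell has $2g_E$ normalized Majorana operators. They form $D_E=g_E(2g_E-1)$ Hermitian bilinears $B_{El}$ with $B_{El}^2=1$.

Independently for each small shell, we do nothing with probability $1-\delta$. Otherwise we measure one uniformly chosen $B_{El}$ projectively. Let $o$ be the full record, $P(o)$ its probability, and $\rho_o$ the resulting state. We take $\rho_{{\rm NC},o}$ to be the quadratic NCGGE of $\rho_o$.

First, the measurement hardly changes products of conserved quantities. A term $\hat G_1^{E_1}\cdots\hat G_q^{E_q}$ is unaffected unless one of its shells is measured, which has probability at most $q\delta$. Equation (6) then gives

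$$
\Big|\sum_oP(o)\langle\hat G_1\cdots\hat G_q\rangle_o-\langle\hat G_1\cdots\hat G_q\rangle_{\rm ini}\Big|\le2q\delta. \tag{25}
$$

Second, the measurement makes each $\hat G=\hat G_{ab}$ sharp. We expand $\hat G^E=\sum_lb_{El}B_{El}$, where $|b_{El}|\le w_E$. We set $f_E=\pm D_Eb_{El}/\delta$ if $B_{El}$ was measured with result $\pm1$, and $f_E=0$ if the shell was not measured. With $Y_E=\hat G^E-f_E$,

$$
{\rm Var}_o(\hat G)\le2\Big\langle\Big(\sum_{E\ {\rm small}}Y_E\Big)^2\Big\rangle_o+\frac C{L^2}.
$$

Averaged over $o$, the diagonal terms satisfy $\langle Y_E^2\rangle\le2w_E^2(1+D_E^2/\delta)$. Since $w_E\le g/L^d$ for small shells, they sum to at most $C/(\delta L^d)$.

For the off-diagonal terms, let $K_e$ be the Kraus operators of the measurement on shell $E$, labeled by its outcome $e$. The choice of $f_E$ ensures that $\sum_ef_E(e)K_e^\dagger K_e=\hat G^E$. Hence

$$
Z_E\equiv\sum_eK_e^\dagger Y_EK_e=\sum_eK_e^\dagger\hat G^EK_e-\hat G^E,\qquad\|Z_E\|\le2\delta w_E .
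$$

Even operators on different shells commute, so the average of $\langle Y_EY_{E'}\rangle_o$ equals $\langle Z_EZ_{E'}\rangle_{\rm ini}$ for $E\ne E'$. These terms sum to at most $4\delta^2$. We conclude that

$$
\sum_oP(o)\,{\rm Var}_o(\hat G)\le C\Big(\frac1{\delta L^d}+\delta^2+\frac1{L^2}\Big). \tag{26}
$$

We now apply Eqs. (7) and (25) to a monomial $B$, and then Eqs. (19) and (26) to the states $\rho_o$. This yields

$$
\langle B\rangle_{\rm LT}=\sum_oP(o)\,{\rm Pf}\big(\langle\hat G_{a_ia_j}\rangle_o\big)+O\Big(\frac1L+\delta+\frac1{\delta L^d}\Big).
$$

By Eq. (4), the sum equals ${\rm Tr}(\rho_{\rm mix}B)$. Choosing $\delta=L^{-d/2}$ proves Eq. (24).

## VI. Application to nearest-neighbor hopping

### A. One-body NCGGE on the ring

For $\epsilon(k)=-2\cos k$, the number-conserving quantities are $I_k=c_k^\dagger c_k$ and $J_k=c_{-k}^\dagger c_k$. They enter through

$$
\overline{c_x^\dagger c_y}=\frac1L\sum_ke^{-ik(x-y)}I_k+\frac1L\sum_{k\ne0,\pi}e^{ik(x+y)}J_k. \tag{27}
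$$

For even $L$, the pair operators $c_kc_{\pi\pm k}$ are also conserved. If the initial state has a definite particle number, their expectation values vanish, and $\rho_{\rm NC}$ is the one-body NCGGE of Ref. [4].

The initial states used in Ref. [4] are Slater determinants, for which $\kappa=0$. Equation (22) therefore proves the $O(1/L)$ accuracy found there numerically. It also extends this accuracy to all $m$-site observables, uniformly in their positions.

### B. Necessity of pair operators

For general initial states, $I_k$ and $J_k$ do not suffice, even at fixed particle number. For even $L$, consider the conserved quantity $\eta=\sum_x(-1)^xc_{x+1}c_x$ (see, e.g., Ref. [10]).

The state $\prod_j2^{-1/2}(1+c_{2j}^\dagger c_{2j+1}^\dagger)|0\rangle$ has $\langle\eta\rangle=L/4$, and thus $\langle\eta^\dagger\eta\rangle\ge L^2/16$. Since $\eta^\dagger\eta$ conserves the particle number, one of the normalized fixed-number components obeys the same bound. We take that component as the initial state.

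In any number-conserving Gaussian state with $\mathcal C_{xy}=\langle c_x^\dagger c_y\rangle$, Wick's theorem gives $\langle\eta^\dagger\eta\rangle\le2\,{\rm tr}\,\mathcal C^2\le2L$. The bound extends to mixtures. Hence every mixture of ensembles built from $I_k$ and $J_k$ misses some $\langle c_x^\dagger c_{x+1}^\dagger c_{y+1}c_y\rangle_{\rm LT}$ by at least $1/16-2/L$. In contrast, the mixture of Sec. V describes all these correlations, because its components carry pair amplitudes.

### C. Optimality of the rate

We take the hypercubic lattice with even $L$ and initially fill the sites whose first coordinate is even. Let $h_1$ be the one-particle hopping along that direction, and let $\Sigma=(-1)^{x_1}$, which anticommutes with $h_1$. On each row in that direction, the one-particle density matrix at time $t$ is the projector $(1+e^{-2ih_1t}\Sigma)/2$. The row therefore contains exactly $L/2$ particles at all times.

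The time average of this projector is $(1+P_0\Sigma)/2$, where $P_0$ projects onto the at most two zero modes of $h_1$. In the NCGGE, the particle number of the row thus has the same mean but a variance of at least $(L-2)/4$. Summing the errors of $\langle n_xn_y\rangle$ over the $L^2$ pairs of sites in the row, we obtain

$$
\Delta_2\ge\frac{L-2}{4L^2}. \tag{28}
$$

The initial state is Gaussian, so the rate in Eq. (22) is optimal in every dimension. For $d\ge2$, Appendix C gives $w=O(L^{-2})$, and hence $\sigma^2=O(L^{-2})$. By Eq. (19), the error (28) must then come from the remainder in Eq. (7), which is therefore also optimal.

In the same state, $\langle n_0(t)\rangle=\frac12+\frac1{2L}\sum_ke^{4it\cos k}$, with $k$ running over one-dimensional momenta. Its temporal variance is at least $(L-2)/(4L^2)$. Thus Eq. (23) is optimal as well.

## VII. Summary and Outlook

We have proved that, for translation-invariant free fermions, the long-time average of any observable on a fixed number of sites is a polynomial in the quadratic conserved quantities, up to $O(1/L)$ in operator norm. To this accuracy, the hierarchy of $N$-body NCGGEs reduces to the quadratic conserved quantities and their fluctuations. A single NCGGE is valid precisely when these fluctuations vanish. Otherwise a mixture of NCGGEs takes its place.

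Several limitations remain. Our constants grow very rapidly with $m$, so we do not reach the growing subsystems treated for special initial states in Ref. [18]. We obtain no relaxation times. For $d=1$, we do not know whether the rate $L^{-1/2}$ in Eq. (24) is optimal.

Our proof also uses the fact that the dispersion is a trigonometric polynomial. It does not cover general multiband Hamiltonians or those with pairing terms, such as the XY chain of Ref. [3]. Whether an analog of Eq. (7) holds in these models, or in interacting integrable systems, remains open.

## Appendix A: Comparison of antisymmetrized products

Let $\xi_\mu$ be finitely many Hermitian linear fermion operators whose Gram matrix $\mathcal G_{\mu\nu}=\frac12\{\xi_\mu,\xi_\nu\}$ has norm at most $K$. Let $\theta_\mu$ be independent Majorana operators. We show that, for any coefficients $T$,

$$
\Big\|\sum T_{\mu_1\dots\mu_n}\,\xi_{\mu_1}\wedge\cdots\wedge\xi_{\mu_n}\Big\|\le K^{n/2}\Big\|\sum T_{\mu_1\dots\mu_n}\,\theta_{\mu_1}\wedge\cdots\wedge\theta_{\mu_n}\Big\|. \tag{A1}
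$$

This is the standard contractivity of fermionic second quantization (see, e.g., Ref. [24]).

We adjoin auxiliary modes and choose Hermitian linear operators $\xi'_\mu$ on them with Gram matrix $1-\mathcal G/K\ge0$. The operators $K^{-1/2}\xi_\mu+\xi_\mu'$ are then independent Majorana operators. They can serve as the $\theta_\mu$, because the norm of a polynomial in independent Majorana operators does not depend on their realization as linear operators on a Fock space.

Next we expand the polynomial on the right-hand side. Every term containing some $\xi'$ is a combination of Majorana monomials that involve an auxiliary mode. The normalized partial trace over the auxiliary modes removes all these terms and does not increase the norm. What remains is $K^{-n/2}$ times the polynomial on the left-hand side, which proves Eq. (A1).

## Appendix B: Norms of two cubic operators

We prove Eq. (15). Related bounds for quartic operators were obtained from Casimir identities in fermionic tensor models [25].

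For the first bound, let $Q=\sum_{\alpha\beta}Q_{\alpha\beta}$ with $Q_{\alpha\beta}=i\theta_{\alpha\beta}\chi_\alpha\zeta_\beta$. Each term is Hermitian and squares to 1. Two terms that differ in both indices anticommute, so

$$
Q^2=L^2+\sum_\alpha\sum_{\beta\ne\beta'}Q_{\alpha\beta}Q_{\alpha\beta'}+\sum_\beta\sum_{\alpha\ne\alpha'}Q_{\alpha\beta}Q_{\alpha'\beta}.
$$

Using $\chi_\alpha^2=1$, we rewrite the first sum as

$$
-\sum_\beta\zeta_\beta\Big(\sum_\alpha\sum_{\beta'\ne\beta}\theta_{\alpha\beta'}\,\theta_{\alpha\beta}\,\zeta_{\beta'}\Big).
$$

At fixed $\beta$, the bracket is a copy of $Q/i$ with column $\beta$ deleted and with $\theta_{\alpha\beta}$ in the role of $\chi_\alpha$. Deleting a column does not increase the norm, since it amounts to averaging over the sign change $\zeta_\beta\to\pm\zeta_\beta$. The first sum therefore has norm at most $L\|Q\|$. By symmetry, so does the second. Hence

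$$
\|Q\|^2\le L^2+2L\|Q\|,
$$

which gives $\|Q\|\le(1+\sqrt2)L<3L$.

For the second bound, we set $\tilde\theta_k=L^{-1/2}\sum_\alpha e^{-ik\alpha}\theta_\alpha$, and similarly for $\chi$ and $\zeta$. These operators satisfy $\tilde\theta_k^\dagger=\tilde\theta_{-k}$ and $\{\tilde\theta_k,\tilde\theta_{k'}\}=2\delta_{k,-k'}$, so $\|\tilde\theta_k\|\le\sqrt2$. We have

$$
\sum_{\alpha,\beta}\theta_{\alpha+\beta}\chi_\alpha\zeta_\beta=\sqrt L\sum_k\tilde\theta_k\tilde\chi_{-k}\tilde\zeta_{-k}.
$$

Grouping $k$ with $-k$ gives at most $L$ anti-Hermitian operators, each of norm at most $2^{5/2}$. They anticommute with one another, so the square of their sum is the sum of their squares. The total norm is at most $\sqrt L\cdot2^{5/2}\sqrt L<6L$.

## Appendix C: Size of the shells

After multiplication by a monomial, $\epsilon(k)\mp E$ is a nonzero polynomial of bounded degree in $e^{ik_1},\dots,e^{ik_d}$. By the Schwartz–Zippel lemma, its number of zeros on the momentum grid is at most its degree times $L^{d-1}$. This proves Eq. (5).

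Now suppose that $R$ spans $\mathbb R^d$. If $k$ and $k'$ lie in the same shell, then $(p_1,p_2)=(k,\pm k')$ solves a two-leg equation of the form (9). It therefore belongs to one of at most $C$ cells, which are of two kinds.

If a block of the cell contains two terms of leg 1, then $e^{ik\cdot u}$ is fixed for some nonzero $u\in R-R$. This allows at most $CL^{d-1}$ values of $k$, which we call exceptional.

Otherwise, the $|R|$ terms of leg 1 lie in distinct blocks. Each of these blocks must contain a term of leg 2, so together they contain all $|R|$ terms of leg 2. Then $k$ determines $e^{ip_2\cdot r}$ for every $r\in R$. Since $R$ spans $\mathbb R^d$, at most $C$ values of $k'$ are possible.

Consequently, every nonexceptional momentum lies in a shell of size at most a constant $g$. The larger shells consist of exceptional momenta only and have total weight $O(1/L)$. In particular, $w\le gL^{-d}+CL^{-2}$.
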